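# Sources and sinks in coupled Ginzburg-Landau equations: a complete classification of domain walls between traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls (DWs) between counter-propagating waves are considered in the system of two real Ginzburg-Landau (GL) equations with cross-interaction coefficient $G>0$ and opposite group velocities $\mp c$. An exact DW was previously known on one curve in the $(c,G)$ plane. Here, all positive DWs are classified in the whole plane, with proofs. For $G>1$, a DW exists if and only if $c<2$, and for $G=1$ if and only if $0<c<2$. In both cases it is unique. For miscible waves, $G<1$, DWs exist if and only if $c\ge 2\sqrt{1-G}$. They form a one-parameter family, which includes a single steep member precisely when $c<2$. In the interior of its existence region, the steep DW attracts all nonnegative step-shaped inputs. In particular, the known exact solution is the attractor at $G>1/3$, but not at $G<1/3$. Also obtained are the law by which the width of the source diverges at $c\to2$, and a proof that the sources persist in weakly dispersive complex GL equations, with a formula for the emitted wavenumber.

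## I. INTRODUCTION

### A. The objective of this article

Counter-propagating waves in dissipative media, such as convection in binary fluids [1], are modeled in the absence of dispersion by the system

$$
\begin{aligned}
u_t&=u_{xx}+cu_x+fu, & f&\equiv1-u^2-Gv^2,\\
v_t&=v_{xx}-cv_x+gv, & g&\equiv1-v^2-Gu^2,
\end{aligned}\tag{1}
$$

with $G>0$. In this article, a DW is a stationary solution with $u,v>0$ which obeys the boundary conditions (b.c.)

$$
(u,v)(-\infty)=(1,0),\qquad (u,v)(+\infty)=(0,1).\tag{2}
$$

It is a *source* of waves for $c>0$ and a *sink* for $c<0$. The velocity $s$ of Ref. [2] equals $-c$.

Malomed [2,3] found the exact solution

$$
u=1-v=\frac{1}{1+e^{k_ex}},\qquad k_e=\sqrt{\frac{1+G}{2}},\qquad c=c_e(G)\equiv\frac{3-G}{\sqrt{2(1+G)}},\tag{3}
$$

which extends the DW found at $G=3$, $c=0$ in Ref. [4]. He noted that it survives at $G<1$, where the waves are miscible, and proposed the study of generic DWs as further work [3]. Those papers do not settle what happens off the curve $c=c_e(G)$, or whether solution (3) is unique or stable. The objective here is to answer these questions. The main obstacle is that the gradient structure of the system is lost at $c\neq0$.

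### B. Earlier results

The case of $c=0$, $G>1$ is well understood. Existence and stability of DWs were proved variationally in Ref. [5]. Monotonicity and uniqueness were proved in Ref. [6], and extended to systems with linear mixing in Ref. [7].

For $c\ne0$, Coullet, Frisch and Plaza [8] predicted that sources broaden and disappear at a critical velocity, which is $c=2$ in the present units. Wavenumber selection near the real-GL limit was found perturbatively in Ref. [9]. Van Hecke, Storm and van Saarloos [10] studied sources and sinks at $G>1$ by counting arguments and simulations, and pointed out that such arguments do not prove existence. Related experiments are reported in Ref. [11]. For $G>1$, the results below thus prove the predicted threshold, and add uniqueness and global attraction. The classification for $G\le1$ appears to be new.

General theorems on bistable fronts [12] require conditions at the intermediate equilibria which have to be checked separately, and they do not cover $G\le 1$. The threshold $c=2\sqrt{1-G}$ is suggested by linearization, but its sufficiency needs a proof: in the related Lotka-Volterra system, the analogous linear prediction may fail [13].

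The tools adapted below are the sliding method [14], used for DWs in Ref. [7], phase-plane barriers of the Hadeler-Rothe type [15], and the comparison and squeezing techniques of Refs. [16,17]. The distinction between steep and shallow tails comes from the theory of front propagation [18].

### C. The structure of the article

Section II classifies the DWs. Section III addresses their dynamical selection, the width of the source, and effects of dispersion. Section IV concludes the article.

## II. DW (DOMAIN-WALL) PATTERNS

### A. The setting

The following notation is used:

$$
\delta=1-G,\quad a_*=(1+G)^{-1/2},\quad W=(u,v),\quad W^\tau(x)=W(x-\tau).
$$

Positive constants $C$ and $\eta$ may change from line to line. For $G\neq1$, the nonnegative uniform states are $(0,0)$, $(1,0)$, $(0,1)$, and $(a_*,a_*)$.

For nonnegative fields, Eqs. (1) preserve the order

$$
W_1\succeq W_2\iff u_1\ge u_2\ \text{ and }\ v_1\le v_2 .
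$$

Therefore the comparison principle, monotone iteration between sub- and supersolutions, and the strong maximum principle apply [19]. In particular, two ordered positive stationary solutions which touch at an interior point, in either component, coincide.

The reflection $\mathcal RW(x)=(v(-x),u(-x))$ maps solutions into solutions and reverses the order. A solution with $\mathcal RW=W$ is called *symmetric*. By the maximum principle, any DW has $0<u,v<1$.

### B. Tails of the DW and necessary conditions

The function $w=e^{cx/2}u$ satisfies

$$
-w''+(u^2+Gv^2)\,w=(1-c^2/4)\,w.\tag{4}
$$

Let $G<1$. If $c^2<4\delta$, then $w$ oscillates at $x\to+\infty$, which contradicts $u>0$. If $c<0$, then $e^{cx}u'$ decreases at large $x$ and tends to zero, so $u'>0$ there, which contradicts $u\to0$. Hence $c\ge2\sqrt\delta$ is necessary.

Next, stationary solutions obey the identity

$$
(uv'-vu'-cuv)'=\delta\,uv\,(v^2-u^2).\tag{5}
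$$

For a DW with $G=1$, it gives $v/u=\mathrm{const}\cdot e^{cx}$. Hence $c>0$ is necessary in this case.

These necessary conditions are assumed from now on. Every DW then satisfies

$$
u+(1-v)\le Ce^{-\eta x}\quad\text{at }x>0.\tag{6}
$$

For $G\ne1$, this holds because $(0,1)$ is a hyperbolic fixed point of the stationary equations. For $G=1$, it follows from $u=O(e^{-cx})$ and the equation for $v$.

Define

$$
\kappa_\pm=\frac{c\pm\sqrt{c^2-4\delta}}{2},\qquad E(x)=\int_0^xe^{-\kappa_+(x-y)-\kappa_-y}\,dy .
$$

At large $x$, $E$ is asymptotically proportional to $e^{-\kappa_-x}$, or to $xe^{-cx/2}$ if $\kappa_+=\kappa_-$. Since $f-\delta$ is exponentially small, the linear equation $y''+cy'+fy=0$ has solutions asymptotic to $E(x)$ and to $e^{-\kappa_+x}$ [20]. Therefore, the limits

$$
A=\lim_{x\to+\infty}\frac{u(x)}{E(x)},\qquad B=\lim_{x\to+\infty}\frac{v(-x)}{E(x)}\tag{7}
$$

exist, and $A=0$ implies $u,u'=O(e^{-\kappa_+x})$. The shift $W\to W^\tau$ multiplies $A$ by $e^{\kappa_-\tau}$ and $B$ by $e^{-\kappa_-\tau}$.

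A DW is called *steep* if $A=B=0$, and *shallow* if $A,B>0$. For $G\ge1$ all DWs are steep, as $\kappa_-\le0$.

No steep DW exists at $c\ge2$. Indeed, Eq. (4) then makes $w$ strictly convex, with $w(-\infty)=0$, so $w$ is unbounded. On the other hand, $u=O(e^{-\kappa_+x})$ with $\kappa_+\ge c/2$ makes it bounded.

### C. The classification

**Theorem 1.** *Every DW has $u'<0<v'$, is either steep or shallow, and is symmetric after a translation. The symmetric DWs are exactly the following ones.*

| Interaction | Velocity | Steep DWs | Shallow DWs |
|---|---|---|---|
| $G>1$ | $c<2$ | one | none |
| $G=1$ | $0<c<2$ | one | none |
| $0<G<1$ | $2\sqrt{1-G}\le c<2$ | one | one for each $A>0$ |
| $0<G<1$ | $c\ge2$ | none | one for each $A>0$ |

*There are no DWs at other values of $c$.*

The nonexistence statements were proved above. The rest is proved in Sections II D–II G.

### D. Monotonicity, symmetry, and uniqueness

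**Lemma 1.** *Let two DWs satisfy $A_1\ge A_2$ and $B_1\le B_2$. Then $W_1^\tau\succeq W_2$ for all $\tau\ge0$, unless $W_2=W_1^\tau$ for some $\tau>0$.*

*a. Ordering in the tails.* The first step is to find $R$, depending only on $W_2$, such that $A_1\geq A_2$ and $W_1\succeq W_2$ at a point $x_0\ge R$ imply $W_1\succeq W_2$ on $[x_0,\infty)$.

Set $d_1=u_2-u_1$, $d_2=v_1-v_2$, and $d^+=\max(d,0)$. Subtracting the equations gives

$$
\begin{aligned}
d_1''+cd_1'+(1-Gv_2^2)d_1+2Gu_2d_2^+&\ge0\quad\text{where }d_1>0,\\
d_2''-cd_2'+(1-3v_2^2)d_2+2Gu_2d_1^+&\ge0\quad\text{where }d_2>0.
\end{aligned}\tag{8}
$$

Take $\Theta_2=e^{-\nu x}$ with small $\nu>0$, and

$$
\Theta_1=\begin{cases}e^{-\kappa_+x/2},&G\ge1,\\ (1+1/x)\,e^{-\kappa_-x},&G<1,\ \kappa_-<\kappa_+,\\ (x-1/x)\,e^{-cx/2},&G<1,\ \kappa_-=\kappa_+.\end{cases}
$$

In each case, $\Theta_1''+c\Theta_1'+\delta\Theta_1\le-x^{-4}\Theta_1$ and $u_2\le C\Theta_1$ at large $x$. By Eq. (6), the substitution of $\Theta_j$ for $d_j$ then makes both left-hand sides of Eq. (8) strictly negative at $x\ge R$.

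Further, $\limsup d_j/\Theta_j\le0$ at $+\infty$, because $A_1\ge A_2$ and $d_2\le1-v_2$. If $M=\max_j\sup_{x\ge x_0}d_j/\Theta_j$ were positive, it would be attained at an interior point. There, $d_j=M\Theta_j$, $d_j'=M\Theta_j'$, and $d_j''\le M\Theta_j''$, which contradicts Eq. (8).

By reflection, the ordering $W_1^\tau\succeq W_2$ also extends to the left from any point $x_0\le\tau-R$, after $R$ is enlarged depending on $W_1$.

*b. Sliding.* The hypotheses of the lemma hold for $W_1^\tau$ at all $\tau\ge0$. For large $\tau$, the ordering holds at $x=R$, hence everywhere. Let $\tau_0\ge0$ be the smallest value such that it holds for all $\tau\ge\tau_0$. If $\tau_0>0$ and $W_1^{\tau_0}\ne W_2$, the ordering is strict. It then persists on $[-R,R]$ for slightly smaller $\tau$, and extends to both tails. This contradiction proves the lemma. ∎

*c. Consequences.* Taking $W_1=W_2$ shows that a DW is monotone. The slopes $P=-u'\ge0$ and $Q=v'\ge0$ satisfy

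$$
\begin{aligned}
P''+cP'+(1-3u^2-Gv^2)P+2GuvQ&=0,\\
Q''-cQ'+(1-3v^2-Gu^2)Q+2GuvP&=0,
\end{aligned}\tag{9}
$$

so they are strictly positive by the strong maximum principle.

If $A_2=B_1=0$, the lemma applies to every translate of $W_1$. The ordering fails for shifts far to the left, so $W_2$ must be a translate of $W_1$. Thus there is at most one steep DW, up to translation. Taking $W_1=\mathcal RW_2$ shows that $A=0$ implies $B=0$ and symmetry about some point. By reflection, $B=0$ implies $A=0$.

A shallow DW can be shifted so that $A=B$. Two such DWs with the same $A$ are ordered both ways by the lemma, the exceptional case being excluded because a shift changes $A$. Hence they coincide. In particular, $\mathcal RW=W$.

### E. Existence: the finite-interval construction

Consider the stationary equations on $[-L,L]$ with b.c.

$$
W(-L)=(1,\varepsilon),\qquad W(L)=(\varepsilon,1),\tag{10}
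$$

where $\varepsilon=0$ for $G\ge1$, and $0\le\varepsilon\le\sqrt\delta$ for $G<1$. The constants $(\varepsilon,1)$ and $(1,\varepsilon)$ are a subsolution and a supersolution. Hence a solution $W_L$ exists between them, with $\varepsilon<u_L,v_L<1$ in the interior.

Shift one such solution by $\tau\in(0,2L)$ relative to another. The two are strictly ordered at both ends of their overlap. As $\tau$ decreases from $2L$, the strong maximum principle excludes a first contact. Therefore $W_L$ is unique in this class and monotone, and its slopes are strictly positive in the interior by Eq. (9). Uniqueness implies that $W_L$ is symmetric and continuous in $\varepsilon$. Denote $a_L=u_L(0)=v_L(0)$.

As $L\to\infty$, a subsequence converges locally in $C^2$ to a monotone symmetric solution. Its limit at $+\infty$ is a uniform state with $u\le\lim a_L\le v$. For $G\ne1$, the limit solution is therefore a DW, or one of the constants $(0,0)$ and $(a_*,a_*)$. It remains to exclude the constants when $\varepsilon=0$.

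*a. The zero state, $c<2$.* The function $\alpha=-u_L'/u_L\ge0$ satisfies $\alpha'=\alpha^2-c\alpha+f$. If $W_L\to(0,0)$, then $f\to1$ locally. Since $c<2$, this gives $\alpha'\ge\eta(1+\alpha^2)$ on arbitrarily long intervals. That is impossible, as $\arctan\alpha$ is bounded.

*b. The mixed state, $G>1$.* Let $p_1=\ln P$, $p_2=\ln Q$, and $Y=(p_1+p_2)'+c(p_1-p_2)$. Equations (9) yield

$$
Y'=-p_1'^2-p_2'^2-2+(3+G)(u^2+v^2)-4Guv\cosh(p_1-p_2).
$$

At $u=v=a_*$, the terms without derivatives add up to $-4a_*^2[G\cosh(p_1-p_2)-1]$. If $W_L\to(a_*,a_*)$, it follows that $Y'\le-\eta(1+Y^2)$ on arbitrarily long intervals, which is again impossible.

*c. The case of $G=1$, $0<c<2$.* By Eq. (5), $u_Lv_L'-v_Lu_L'-cu_Lv_L=-u_L'(L)\ge0$. Hence $u_L\le e^{-cx}v_L$ at $x>0$. The limit solution is nonzero by item *a*, so it is a DW.

This proves the first two rows of Theorem 1.

### F. The miscible case: explicit barriers

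Let $0<G<1$ and $c\ge2\sqrt\delta$. The mixed state is now stable, and a different argument is needed to exclude it. For a pair of positive functions, define the residuals

$$
\mathcal E_1=\frac{\bar u''+c\bar u'}{\bar u}+f(\bar u,\underline v),\qquad
\mathcal E_2=\frac{\underline v''-c\underline v'}{\underline v}+g(\bar u,\underline v).
$$

**Lemma 2.** *There is $m>0$ such that, for every $a$ close enough to $a_*$, there are functions $0<\bar u\le a$ and $0<\underline v<1$ on $[0,\infty)$ with*

$$
\bar u(0)=a\ge\underline v(0),\qquad \bar u'(0)\le-m,\qquad \mathcal E_1\le0,\qquad \mathcal E_2\ge0\ \text{ wherever }\ \underline v\ge a .
$$

*Proof.* Take $\bar u=z$, where $z'=-\alpha(z)z$ and $z(0)=a$. Primes denote $d/dx$, so that

$$
\mathcal E_1=\alpha^2-\alpha'-c\alpha+1-z^2-G\underline v^2 .\tag{11}
$$

One may assume $1/\sqrt2<a<1$. Note that $c_e=k_e+\delta/k_e\ge2\sqrt\delta$. Three cases cover the parameter region.

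*a. The case of $c\ge c_e$.* Take $\alpha=k(1-z)$ and $\underline v=1-z$, where $k\in(0,k_e]$ solves

$$
ck=k^2+\delta+\Lambda a,\qquad \Lambda\equiv1+G-2k^2\ge0 .
$$

A solution exists because the value of $c$ defined by this relation runs from $\infty$ to $c_e$. It satisfies $k\ge\delta/c$. Substitution gives

$$
\mathcal E_1=\Lambda(1-z)(z-a),\qquad \mathcal E_2=\Lambda z(\underline v-a),
$$

which have the required signs. Also, $\underline v(0)=1-a<a$.

*b. The case of $2\sqrt\delta\le c<c_e$, $G\ge1/3$.* Here $\delta\le k_e^2$, so $k\equiv\kappa_+$ satisfies $\delta\le k^2\le k_e^2$. Take

$$
\alpha=k(1-z),\qquad \underline v^2=(1-z)(1+hz),\qquad h=\frac{1-2k^2}{G}\in[-1,1).
$$

Then $\underline v^2\le1-z^2$, hence $\underline v<1$ and $\underline v(0)<a$. With $ck=k^2+\delta$, Eq. (11) gives $\mathcal E_1=0$.

Set $y=(1+h)z/(1+hz)\in[0,1]$. Then $y'=-ky(1-y)$ and $\underline v=(1-z)/\sqrt{1-y}$, so that $\beta\equiv\underline v'/\underline v=k(z-y/2)$. It follows that

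$$
\begin{aligned}
\mathcal E_2&=\beta'+\beta^2-c\beta+(1-h)z+(h-G)z^2\\
&=-\delta(1+h)z(1-z)+y\left[k^2(1-z-y/4)+\delta/2\right]\\
&=y\left[k^2(1-z-y/4)-\delta(\underline v^2-1/2)\right].
\end{aligned}
$$

The two expressions in parentheses in the last line differ by

$$
(1-z-y/4)-(\underline v^2-1/2)=1/2-y/4-hz(1-z)\ge0 .
$$

Since $k^2\ge\delta$, one has $\mathcal E_2\ge0$ wherever $\underline v^2\ge1/2$.

*c. The case of $2\sqrt\delta\le c<c_e$, $G<1/3$.* Take

$$
k=\sqrt\delta>\sqrt{2/3},\qquad \sigma=z^{2/3},\qquad \alpha=k-\sigma/2,\qquad \underline v=1-G\sigma .
$$

The inequalities $k<a$, $c<3a/\sqrt2$, and $1-Ga^{2/3}<a$ hold at $a=a_*$ (for the last one, use $1-a_*<G/2$), hence also near it. One has $\alpha>0.3$, $\sigma'=-2\alpha\sigma/3$, and $\alpha'=\alpha\sigma/3$. Using $c\ge2k$ in Eq. (11),

$$
\begin{aligned}
\mathcal E_1&\le(\alpha-k)^2-\frac{\alpha\sigma}3+2G^2\sigma-\sigma^3
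=\sigma\left[2G^2-\frac k3+\frac{5\sigma}{12}-\sigma^2\right]\\
&\le\sigma\left[\frac{2-\sqrt6}{9}+\frac{25}{576}\right]<0 .
\end{aligned}
$$

Further, $\underline v'=\frac23G\alpha\sigma$, $\underline v''\ge-\frac49G\alpha^2\sigma$, and $g=G\sigma(1+\underline v-\sigma^2)$. Where $\underline v\ge a$, one has $\alpha/\underline v\le1$ and $2c/(3\underline v)\le\sqrt2$. As $4/9+\sqrt2<2$,

$$
\frac{\mathcal E_2}{G\sigma}\ge1+\underline v-\sigma^2-2\alpha=(1+\underline v-2k)+\sigma(1-\sigma)\ge0 .
$$

In all three cases, $a\alpha(a)$ is bounded away from zero. ∎

Now take $\varepsilon=0$, suppose that $a_L$ is close to $a_*$, and use the barrier with $a=a_L$. Compare $W_L(x)$ with $(\bar u,\underline v)(x-\tau)$ on $[\tau,L]$.

For $0<\tau\le L$, the inequalities $u_L<\bar u$ and $v_L>\underline v$ hold at both ends. For $\tau$ near $L$ they hold throughout. The strong maximum principle excludes a first interior contact as $\tau$ decreases. It applies to the second component because a contact there requires $\underline v=v_L>a$.

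At $\tau=0$ one obtains $u_L\le\bar u$, with equality at $x=0$. Therefore

$$
u_L'(0)\le-m .\tag{12}
$$

This excludes the limit $(a_*,a_*)$.

### G. The miscible case: the full family

*a. The tail amplitude of a limit.* Suppose that solutions $W_L$ converge locally to a DW $W$, and that $W_L\preceq\widetilde W$ on $[0,L]$ for a fixed DW $\widetilde W$. Then

$$
A(W)=\lim_{L\to\infty}u_L(L)/E(L).\tag{13}
$$

To see this, set $J_L=e^{\kappa_-x}(u_L'+\kappa_+u_L)$. Then $|J_L'|=e^{\kappa_-x}|\delta-f|u_L\le Ce^{-\eta x}$, uniformly in $L$. Also,

$$
u_L(x)=u_L(0)e^{-\kappa_+x}+\int_0^xe^{-\kappa_+(x-y)-\kappa_-y}J_L(y)\,dy .
$$

Thus, up to $o(1)$, $u_L(L)/E(L)$ is an average of $J_L$ in which the weight of any fixed interval $[0,X]$ tends to zero. It equals $J_L(X)+O(e^{-\eta X})+o(1)$. Letting $L\to\infty$ and then $X\to\infty$ gives $J(\infty)$, where $J$ pertains to $W$. The same formula, applied to $W$, gives $J(\infty)=A(W)$.

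*b. The steep DW.* For $c<2$ and $\varepsilon=0$, both constants have been excluded, so the limit $W$ is a DW. For large $L$ and all $\tau\ge1$, $W^\tau$ is strictly above $W_L$ at $x=0$ and $x=L$. Sliding from large $\tau$ gives $W_L\preceq W^1$ on $[0,L]$. Equation (13) then yields $A=0$.

*c. One shallow DW.* Let $c\ge2\sqrt\delta$ be arbitrary, and let $D_L(\varepsilon)$ be the distance from $(u_L(0),u_L'(0))$ to $(a_*,0)$. By Eq. (12), $D_L(0)$ is bounded away from zero. On the other hand, $D_L(\sqrt\delta)\to0$, since the only possible limit with $u,v\ge\sqrt\delta$ is $(a_*,a_*)$.

For any small $D>0$, one can therefore choose $\varepsilon$ with $D_L(\varepsilon)=D$. The corresponding limit is not constant, so it is a symmetric DW. Different values of $D$ give different DWs, and at most one of them is steep.

*d. All shallow DWs.* Let $W_*$ be a symmetric shallow DW with amplitude $A_*$. Given $A>0$, set $\tau=\kappa_-^{-1}\ln(A/A_*)$. The solutions $W_*^{\tau}$ and $W_*^{-\tau}$ are ordered. Hence there is a solution between them on $[-L,L]$ which equals $W_*^\tau$ at $x=L$ and $W_*^{-\tau}$ at $x=-L$. Its limit is a DW. By Eq. (13) and its mirror image, both of its amplitudes (7) equal $A$.

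This completes the proof of Theorem 1. ∎

## III. PROPERTIES OF THE STEEP SOURCES AND SINKS

In this section, $W_0=(U,V)$ is the symmetric steep DW, and $(c,G)$ belongs to the interior of its existence region,

$$
\Sigma=\{G>1,\ c<2\}\cup\{0<G\le1,\ 2\sqrt{1-G}<c<2\}.
$$

Fix any $\kappa$ with $\max(\kappa_-,0)<\kappa<\kappa_+$, and define

$$
\varphi(x)=(1+e^{\kappa x})^{-1},\qquad \psi(x)=\varphi(-x),\qquad \Phi=(\varphi,-\psi).
$$

The steepness implies $U=o(\varphi)$ at $+\infty$. Hence the expression

$$
\ell\equiv\varphi''+c\varphi'+(1-3U^2-GV^2)\varphi+2GUV\psi
$$

satisfies $\ell/\varphi\to\kappa^2-c\kappa+\delta<0$ at $+\infty$, and $\ell/\varphi\to-2$ at $-\infty$. Thus, for some $\nu,R_0>0$,

$$
\ell\le-2\nu\varphi\quad\text{at }|x|\ge R_0 .\tag{14}
$$

Together with its mirror image, this makes $(\varphi,\psi)$ a strict supersolution of Eqs. (9) at $|x|\geq R_0$.

### A. Stability and dynamical selection

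**Theorem 2.** *Let $(c,G)\in\Sigma$. Let continuous initial data $0\le u_0,v_0\le1$ satisfy*

$$
u_0\le Ce^{-\kappa x},\quad v_0\le Ce^{\kappa x},\quad \liminf_{x\to-\infty}u_0>0,\quad\liminf_{x\to+\infty}v_0>0 .
$$

*Then the solution of Eqs. (1) converges to a translate of $W_0$ as $t\to\infty$, in the norm $\sup(|u|/\varphi+|v|/\psi)$. Also, $W_0$ is Lyapunov stable in this norm among nonnegative solutions.*

*a. Comparison functions.* Following Ref. [16], consider

$$
(W_0+\theta(t)\Phi)^{\xi(t)},\qquad\theta=\theta_0e^{-\nu t},\qquad\xi=\xi_0+K\theta_0(1-e^{-\nu t}),\tag{15}
$$

with negative values of the second component replaced by zero. The square of this component is at least $V^2-2\theta V\psi$. Substitution in the first equation (1) gives

$$
u_t-u_{xx}-cu_x-fu\ \ge\ \theta\left\{K\nu|U'|-\ell-[\nu+C(1+K)\theta]\varphi\right\}.
$$

Choose $K$ large, so that the right-hand side is positive on $[-R_0,R_0]$ for small $\theta$. By Eq. (14), it is then nonnegative everywhere, provided that $\theta_0\le\theta_*$ with small $\theta_*$.

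The second equation gives the mirror estimate, with the opposite sign, wherever $V>\theta\psi$. Its nonlinear terms are $O(\theta^2\psi)$ because $V\le C\psi$. Thus expression (15) is a supersolution, and its reflection is a subsolution. Since $|W_0'|\le C|\Phi|$ componentwise, the Lyapunov stability follows.

*b. Trapping.* At any time $T$, one has $u\le C_Te^{-\kappa x}$. Taking limits of translates at $x\to+\infty$, where $u$ vanishes, shows that $\liminf_{x\to+\infty}v(x,T)$ is bounded below by a positive solution of $\dot v=v-v^3$. For large $T$, it therefore exceeds $\sup(V-\theta_*\psi)$, which is less than 1.

Also, $V-\theta_*\psi\le0$ and $U+\theta_*\varphi\ge1$ near $-\infty$. Hence $W(\cdot,T)\preceq(W_0+\theta_*\Phi)^{\xi_0}$ for large $\xi_0$. A lower bound follows by reflection.

*c. Convergence.* Let $\xi_+$ be the smallest $\xi$ such that, for each $\theta>0$, $W(\cdot,t)\preceq(W_0+\theta\Phi)^\xi$ at all large $t$. Define $\xi_-$ similarly from below. By items *a* and *b*, both are finite, and $\xi_-\le\xi_+$. Moreover,

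$$
W(\cdot,t_0)\preceq(W_0+\theta\Phi)^\xi\ \text{ with }\ \theta\le\theta_*\quad\Longrightarrow\quad\xi_+\le\xi+K\theta .\tag{16}
$$

It remains to prove that $\xi_-=\xi_+$. Suppose otherwise. Along a sequence $t_n\to\infty$, $W(\cdot,t_n+t)$ converges locally to a solution lying between $W_0^{\xi_-}$ and $W_0^{\xi_+}$. At $t=0$ this limit differs from one of them, say $W_0^{\xi_+}$. By the strong maximum principle, it is strictly below $W_0^{\xi_+}$ in both components at $t=1$.

Since $W_0'=o(\Phi)$ at both infinities, there is $R$ such that, componentwise,

$$
|W_0^{\xi_+}-W_0^{\xi_+-\zeta}|\le\frac{\zeta}{4K}|\Phi^{\xi_+-\zeta}|\quad\text{for }|x-\xi_+|\ge R,\ \ 0<\zeta<1 .
$$

On $|x-\xi_+|\le R$, the strict ordering gives $W(\cdot,t_n+1)\preceq W_0^{\xi_+-\zeta}$ for small $\zeta$ and large $n$. With the definition of $\xi_+$, these two bounds give, on the whole line,

$$
W(\cdot,t_n+1)\preceq\left(W_0+\frac{\zeta}{2K}\Phi\right)^{\xi_+-\zeta}.
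$$

Then Eq. (16) yields $\xi_+\le\xi_+-\zeta/2$, a contradiction. ∎

*d. The status of the exact solution.* The decay rate $k_e$ of solution (3) is one of the roots $\kappa_\pm$, whose product is $\delta$. It is the larger root precisely when $k_e^2\ge\delta$, i.e., $G\ge1/3$. Theorems 1 and 2 lead to the following conclusions.

- At $G\ge1$, solution (3) is the only DW, and it attracts the step-shaped inputs.
- At $1/3<G<1$, it coexists with a continuum of shallow sources, but remains the attractor.
- At $7-4\sqrt3<G<1/3$, it is shallow. The step-shaped inputs converge to a different, steep source.
- At $0<G\le7-4\sqrt3$, one has $c_e\ge2$. Solution (3) is shallow, and no steep source exists. For an input with $u_0=0$ at large $x$, the bound $u\le Ce^{-cx/2}$ holds at all times, which rules out convergence to it.

### B. The width of the source near the critical velocity

Fix $G>0$ and a level $r_0\in(0,a_*)$. Let $(-X,X)$ be the core of the source, in which both $U$ and $V$ are below $r_0$.

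**Theorem 3.** *As $c\to2$ from below,*

$$
2X=\frac{\pi}{\sqrt{1-c^2/4}}+O(1).\tag{17}
$$

*Proof.* Set $\omega^2=1-c^2/4$. The function $e^{cx/2}U$ is positive and decays exponentially at both ends. By Eq. (4), $\omega^2$ is the ground-state energy in the potential $U^2+GV^2$.

Outside the core, this potential is at least $\mu^2\equiv\min(1,G)r_0^2$. Comparison with the square well gives $\omega X\ge\arccos(\omega/\mu)$. Hence $2X\ge\pi/\omega-C$.

On $[-X,0]$, one has $f\ge f_0\equiv1-(1+G)r_0^2>0$. Thus $\alpha=-U'/U\ge0$ satisfies $\alpha'\ge f_0-2\alpha$, and $V\le U\le Ce^{-f_0(x+X)/2}$ there. By symmetry, the potential in the core is at most $Ce^{-f_0(X-|x|)}$, uniformly in $c$. The trial function $\cos(\pi x/2X)$, supported in the core, gives $\omega^2\le(\pi/2X)^2+CX^{-3}$. Together with the lower bound, this yields $2X\le\pi/\omega+C$. ∎

Equation (17) establishes the divergence predicted in Ref. [8], with a leading term independent of $G$. A similar law is known for a single wave next to a boundary [21].

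### C. Sources in the complex GL equations

The full system considered in Ref. [2] includes linear dispersion $b$, nonlinear dispersion $\gamma$, and cross-phase modulation $H$:

$$
\begin{aligned}
u_t-cu_x&=u+(1+ib)u_{xx}-(1+i\gamma)|u|^2u-(G+iH)|v|^2u,\\
v_t+cv_x&=v+(1+ib)v_{xx}-(1+i\gamma)|v|^2v-(G+iH)|u|^2v .
\end{aligned}\tag{18}
$$

Symmetric sources are sought as

$$
u=e^{i(qx-\Omega t)}\Psi(x),\qquad v(x,t)=u(-x,t),\qquad \Omega=\gamma-cq+(b-\gamma)q^2,\tag{19}
$$

with $\Psi(-\infty)=\sqrt{1-q^2}$ and $\Psi(+\infty)=0$.

**Theorem 4.** *Let $(c,G)\in\Sigma$ and $c>0$. For all small $(b,\gamma,H)$, Eqs. (18) have a source (19) which depends smoothly on these coefficients and reduces to $W_0$ when they vanish. It is locally unique in the space defined below. Its wavenumber is*

$$
q=\frac{\int e^{cx}U\left[bU''+\gamma U(1-U^2)-HUV^2\right]dx}{c\int e^{cx}U^2dx}+O(b^2+\gamma^2+H^2).\tag{20}
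$$

*Proof.* Let $\rho=(e^{-\eta x}+e^{\kappa x})^{-1}$, with small $\eta>0$. Let $\mathcal Y$ be the space of continuous functions which are $o(\rho)$ at both infinities, with norm $\sup|w|/\rho$. Let $\mathcal X$ consist of functions with $w,w',w''\in\mathcal Y$. Substituting $\Psi=\sqrt{1-q^2}\,U+w_1+iw_2$, with real $w_{1,2}\in\mathcal X$, reduces Eqs. (18) to

$$
\left[(1+ib)(\partial_x+iq)^2+c(\partial_x+iq)+1+i\Omega-(1+i\gamma)|\Psi|^2-(G+iH)|\Psi(-x)|^2\right]\Psi=0 .\tag{21}
$$

The choice of $\Omega$ cancels the constant term at $-\infty$. Hence the left-hand side is a smooth map into complex-valued $\mathcal Y$. Its derivative with respect to $(w_1,w_2,q)$ at the origin is $\mathcal L_1w_1+i(\mathcal L_2w_2+2qU')$, where

$$
\begin{aligned}
\mathcal L_1w&=w''+cw'+(1-3U^2-GV^2)w-2GUVw(-x),\\
\mathcal L_2w&=w''+cw'+(1-U^2-GV^2)w .
\end{aligned}
$$

The nonlocal term is compact. Both operators are Fredholm, with index $n_-+n_+-2$, where $n_\pm$ count the characteristic exponents admitted by the weight at $\pm\infty$ [22]. For $\mathcal L_1$, $n_\pm=1$ and the index is $0$. For $\mathcal L_2$, the exponents at $-\infty$ are $0$ and $-c$, so $n_-=0$, $n_+=1$, and the index is $-1$.

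Suppose that $\mathcal L_1w=0$. Then $(w(x),-w(-x))$ solves Eqs. (9). Let $P=-U'$, $Q(x)=P(-x)$, and $M=\max_{|x|\le R_0}|w|/P$. The pair $(w-MP,\,-w(-x)-MQ)$ is nonpositive on $[-R_0,R_0]$, and its components are $o(\varphi)$ and $o(\psi)$ at infinity. By Eq. (14) and the maximum-principle argument of Lemma 1, it is nonpositive everywhere. One component vanishes at some point, so the pair vanishes identically. This gives $w=MP=-w$, hence $w=0$ and $\mathcal L_1$ is invertible.

The only solutions of $\mathcal L_2w=0$ admitted at $+\infty$ are multiples of $U$, which does not decay at $-\infty$. Thus $\mathcal L_2$ is injective, and its range has codimension one. Integration by parts shows that the range consists of the functions orthogonal to $e^{cx}U$. Since

$$
\int2e^{cx}UU'\,dx=-c\int e^{cx}U^2dx\ne0,
$$

the full derivative is invertible, and the implicit-function theorem applies. At the first order, the imaginary part of Eq. (21) is

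$$
\mathcal L_2w_2+2qU'+bU''+\gamma U(1-U^2)-HUV^2=0 .
$$

Its projection onto $e^{cx}U$ gives Eq. (20). ∎

This theorem supplies a rigorous basis for the perturbative wavenumber selection of Ref. [9].

For solution (3) with $1/3<G<3$, the integrals are elementary. Set $p=c_e/k_e=(3-G)/(1+G)$. The measure $e^{cx}U^2dx$ is proportional to $V^{p-1}(1-V)^{1-p}dV$, so the averages of $V$ and $V^2$ are $p/2$ and $p(p+1)/6$. With $U''=k_e^2UV(2V-1)$, Eq. (20) becomes

$$
q=\frac{(1+G)(5-3G)\,b+4(1+3G)\,\gamma-8H}{6\sqrt2\,(1+G)^{3/2}}+O(b^2+\gamma^2+H^2).\tag{22}
$$

## IV. CONCLUSION

The exact DW between counter-propagating waves [2,3] occupies one curve in the $(c,G)$ plane. Theorem 1 classifies the positive DWs for all $c$ and all $G>0$. Outgoing group velocities can keep miscible waves apart exactly when $c\ge2\sqrt{1-G}$. The steep source ceases to exist at $c=2$, where its width diverges according to Eq. (17). Throughout $\Sigma$, the steep DW is selected by the dynamics, and the steep sources persist under weak dispersion.

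Several problems are not settled here. Theorem 2 concerns nonnegative real fields, and does not cover the shallow DWs or the boundary $c=2\sqrt{1-G}$. Nonlinear stability against phase perturbations, stability of the dispersive sources, and the classification of sign-changing DWs are left for further work.
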